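\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\Hp}{\mathcal{H}^+}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
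\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Imag}{Im}

\begin{document}

\title[The Hopf map and families of homotopy $K3$ surfaces]{The Hopf map and the canonical spin structure of a family of homotopy $K3$ surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Adachi proved that for a smooth family $X\to\X\xrightarrow{\pi}B$ of homotopy $K3$ surfaces, the sum $T_B\X\oplus\pi^*\Hp(\X)$ of the vertical tangent bundle and the bundle of self-dual harmonic 2-forms has a canonical spin structure. We give a short proof. The Seiberg--Witten map lies in a space of non-linear Fredholm maps whose fundamental group is $\Z/2$, and a frame of $\Hp$ determines a copy of the Hopf map in the same space. The two homotopy classes of paths from one map to the other are the two spin frames over that frame.
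\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Seiberg--Witten equations constrain the topology of a smooth 4-manifold $X$, and they also constrain fiber bundles $X\to\X\to B$ with structure group $\Diff^+(X)$. Many constraints of the second kind concern the vector bundle $\Hp(\X)\to B$ formed by the self-dual harmonic 2-forms of a family of metrics. Usually they are identities between characteristic classes. For homotopy $K3$ surfaces, Adachi \cite{A1} obtained more: a geometric structure that accounts for such an identity and involves no choices. This paper gives an elementary construction of a structure of this kind.

\subsection{Main results}

We reprove the following theorem.

\begin{theorem}[{Adachi \cite[Theorem 1.1]{A1}}]\label{thm:intro}
Let $X\to\X\xrightarrow{\pi}B$ be a smooth family of homotopy $K3$ surfaces with a continuous family of Riemannian metrics, and let $\Hp(\X)$ be oriented. Then $T_B\X\oplus\pi^*\Hp(\X)$ has a canonical spin structure.
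\end{theorem}

We obtain an actual double cover of the frame bundle, natural in the family, and not only an isomorphism class. The other main theorems of \cite{A1}, including the isomorphism of $O(1)$-gerbes, are proved along with it. They are stated in Section~\ref{sec:statement}. The base $B$ may be any topological space.

\subsection{Comparison with previous work}

Morgan and Szab\'o \cite{MS} showed that the Seiberg--Witten invariant of the spin structure of a homotopy $K3$ surface is odd. Baraglia and Konno \cite{BK} proved that $w_2(\Hp(\X))=0$ when $T_B\X$ is spin, and Baraglia \cite[Proposition 7.6]{Ba2} proved that $w_2(T_B\X)=\pi^*w_2(\Hp(\X))$ in general. This identity shows that some spin structure exists, but does not single one out.

Adachi's construction starts from a finite-dimensional approximation of the Seiberg--Witten map. It forms a family of Dirac-type operators over the sphere bundle of $\Hp(\X)$ and takes the determinant line, whose degree is found from the families index theorem and a wall-crossing formula. Most of the work goes into comparing different approximations, by operator-level versions of the Thom isomorphism and excision that rest on the Witten deformation. The sequel \cite{A2} treats homology tori by the same strategy.

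Our proof uses none of these steps. The spin structure is defined directly from the infinite-dimensional map, so there are no approximations to compare. The only inputs from gauge theory are the a priori bound for solutions and the index of a single Dirac operator. The topological input is the classical computation of $\pi_{m+1}(S^m)$ and $\pi_{m+2}(S^m)$.

The argument closest to ours is that of Kronheimer and Mrowka \cite[Section 4]{KM}. By comparing left and right quaternion multiplication, they show that the $K3$ family over $S^1$ twisted by the deck transformation of the spin structure has Bauer--Furuta invariant $\eta^2\ne0$. Proposition~\ref{prop:sign} is a version of their computation. Szymik \cite[Theorem 5.2]{Sz} had found a related constraint over $S^2$. The relation between compact perturbations of Fredholm operators and stable homotopy goes back to \v{S}varc \cite{Sv}; see Bauer--Furuta \cite{BF} and Bauer \cite[Theorem 2.1]{Bau}. Proposition~\ref{prop:sw} is a known consequence of \cite{MS,BF}, and we include a short proof by the usual $Pin(2)$ parity argument (compare \cite{MS,FKM}). The final gluing step in Section~\ref{sec:proof} is Adachi's. What we add is the definition of spin frames as homotopy classes of paths, which makes naturality automatic.

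\subsection{Outline of the proof}

Suppose first that $T_B\X$ has a spin structure.
\begin{enumerate}
\item The linear part $l$ of the Seiberg--Witten map has index $\HH-\Hp$. Its homogeneous compact perturbations that vanish only at the origin form a space with two components. The non-trivial component $\cN$ has fundamental group $\Z/2$, generated by rotating $\Hp$.
\item A frame $\varphi$ of $\Hp$ turns the Hopf map $\HH\to\Imag\HH$ into a point of $\cN$, up to a simply connected space of choices. The rescaled Seiberg--Witten map is another point of $\cN$.
\item The homotopy classes of paths between these points form a double cover of the frame bundle of $\Hp(\X)$. By (1) it is a spin structure.
\item The automorphism $-1$ of the spin structure on $T_B\X$ acts as $-1$ on this cover.
\end{enumerate}
In general $T_B\X$ has spin structures only locally over $B$. By (4), their sign ambiguity cancels on $T_B\X\oplus\pi^*\Hp(\X)$.

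\subsection{Organization of the paper}

Section~\ref{sec:statement} contains the statements. Steps (1) and (2) are carried out in Section~\ref{sec:space}, and steps (3) and (4) in Section~\ref{sec:construction}. Section~\ref{sec:proof} deduces the theorems.

\section{Statement of the main theorems}\label{sec:statement}

From now on $X$ is a closed connected oriented smooth 4-manifold with a spin structure $\fs$, such that
\[
H^1(X;\Z/2)=0,\qquad b^+(X)=3,\qquad b^-(X)=19 .
\]
Every homotopy $K3$ surface is of this type. Let $\Diff^+(X,\fs)$ be the group of orientation-preserving diffeomorphisms together with a lift to $\fs$, with the $C^\infty$ topology. Since $\fs$ is unique up to isomorphism, there is a double covering
\begin{equation}\label{eq:ext}
1\to\{\pm1\}\to\Diff^+(X,\fs)\to\Diff^+(X)\to1 .
\end{equation}

\begin{definition}
A \emph{family} consists of a principal $\Diff^+(X)$-bundle $\cE$ over a topological space $B$, a $C^\infty$-continuous family of metrics on the fibers of the associated bundle $\pi\colon\X\to B$, and an orientation of $\Hp(\X)$. A \emph{morphism} of families is a map of principal bundles, over any continuous map of the bases, that preserves the metrics and the orientation.

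A \emph{spin family} is a family with a lift $\tilde\cE$ of $\cE$ to $\Diff^+(X,\fs)$. Morphisms of spin families come with an equivariant lift to $\tilde\cE$.
\end{definition}

\begin{remark}
The orientation is no restriction. The Seiberg--Witten invariant of $\fs$ is odd \cite{MS} (see also \cite[Theorem 1.1]{Ba1}), and its sign depends on an orientation of $\Hp$. Requiring it to be positive orients $\Hp(\X)$ for all families at once, including the universal one. We use \cite{MS} only for this purpose.
\end{remark}

We regard a spin structure on an oriented Euclidean bundle $E$ of rank $r\ge3$ as a double cover of its oriented orthonormal frame bundle $\Fr(E)$ that is connected over each fiber. The $SO(r)$-action then lifts uniquely to a principal $Spin(r)$-action, in which $-1$ is the deck transformation.

The first theorem is the precise form of Theorem~\ref{thm:intro}.

\begin{theorem}\label{thm:sum}
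For every family, $T_B\X\oplus\pi^*\Hp(\X)$ has a spin structure defined without auxiliary choices. Morphisms of families induce maps of these spin structures, compatibly with identities and composition.
\end{theorem}

When $B$ is a CW complex, let $\alpha(\X,\fs)\in H^2(B;\Z/2)$ be the obstruction to lifting $\cE$ through \eqref{eq:ext}.

\begin{theorem}\label{thm:alpha}
For every family over a CW complex, in particular for the universal family, $\alpha(\X,\fs)=w_2(\Hp(\X))$.
\end{theorem}

Both theorems follow from the third.

\begin{theorem}\label{thm:H}
\begin{enumerate}
\item A spin family determines a spin structure $\ft$ on $\Hp(\X)$, without auxiliary choices.
\item The spin structure $\ft$ is functorial for morphisms of spin families.
\item The automorphisms $+1$ and $-1$ of $\tilde\cE$ induce the automorphisms $+1$ and $-1$ of $\ft$, respectively.
\end{enumerate}
\end{theorem}

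\begin{remark}
These are the three main theorems of \cite[Section 2]{A1}. Our construction differs from Adachi's, and we do not determine whether the two resulting spin structures are isomorphic. None of the statements depends on this.
\end{remark}

\section{A space of non-linear Fredholm maps}\label{sec:space}

\subsection{Two topological lemmas}

We use the following classical facts, valid for $m\ge3$ \cite{To,Wh}. The group $\pi_{m+1}(S^m)$ is $\Z/2$, generated by the iterated suspension $\eta$ of the Hopf map. The group $\pi_{m+2}(S^m)$ is $\Z/2$, generated by $\eta^2=\eta\circ\Sigma\eta$. The homomorphism $J\colon\pi_1(SO(m))\to\pi_{m+1}(S^m)$ is an isomorphism.

\begin{lemma}\label{lem:sphere}
Let $m\ge3$ and let $f\colon S^{m+1}\to S^m$ be essential. Then $\pi_1(\Map(S^{m+1},S^m),f)\cong\Z/2$. It is generated by the loop $A_t\circ f$, where $A_t$ is any non-contractible loop in $SO(m+1)$ based at $1$.
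\end{lemma}

\begin{proof}
We may assume that $f=\eta$ and that $A_t$ lies in $SO(m)$. Since $S^m$ is 2-connected, we may replace $\Map(S^{m+1},S^m)$ by the space $\Omega^{m+1}S^m$ of based maps. Each of its components has fundamental group $\pi_{m+2}(S^m)$.

Because $\eta$ is a suspension, precomposition $\eta^*\colon\Omega^mS^m\to\Omega^{m+1}S^m$ is a map of $H$-groups. On the fundamental group of every component it therefore induces $x\mapsto x\circ\Sigma\eta$. The loop $A_t$ in $\Omega^mS^m$ represents $J[A_t]=\eta$, so $A_t\circ\eta$ represents $\eta^2$.
\end{proof}

The second lemma is a standard principle (compare \cite{Pa}).

\begin{lemma}\label{lem:limit}
Let $O$ be an open subset of a Banach space $E$. Let $\Pi_n$ be bounded projections of $E$ with increasing images, converging pointwise to the identity. Then $\pi_k(O)=\varinjlim_n\pi_k(O\cap\Pi_nE)$ for all $k\geq 0$.
\end{lemma}

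\begin{proof}
The $\Pi_n$ are uniformly bounded, so they converge uniformly on each compact set $C\subset O$. For large $n$, the segments from $x$ to $\Pi_nx$ therefore deform $C$ into $\Pi_nE$ within $O$, fixing $C\cap\Pi_nE$. Apply this to the images of spheres and of homotopies.
\end{proof}

\subsection{Homogeneous perturbations of the linear part}

For the rest of this section fix a metric on $X$. The spinor bundles $S^\pm$ are right $\HH$-modules, and the Dirac operator $D$ is $\HH$-linear. Put
\begin{align*}
\cV&=\cV_\R\oplus\cV_\HH=L^2_4(\Lambda^1)\oplus L^2_4(S^+),\\
\cW&=\cW_\R\oplus\cW_\HH=\bigl(L^2_3(\Lambda^+)\oplus L^2_3(\Lambda^0)/\R\bigr)\oplus L^2_3(S^-),\\
l&=l_\R\oplus D\colon\cV\to\cW,\qquad l_\R=(d^+,d^*).
\end{align*}
Write $\|\cdot\|_k$ for the $L^2_k$-norm defined by the metric and its Levi-Civita connection. The operator $l_\R$ is injective, and the $L^2$-orthogonal complement of its image is $\Hp$. The complex index of $D$ is $-\sigma(X)/8=2$, so its quaternionic index is $1$. Hence $l$ has real index $4-3=1$.

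The group $Pin(2)=U(1)\cup U(1)j$ acts on spinors by right multiplication and on forms through $Pin(2)/U(1)=\{\pm1\}$. It commutes with $l$.

Let $\BB$ be the closed unit ball of $\cV$, \emph{with the $L^2_3$-topology}. By Rellich's theorem $\BB$ is compact, and this topology is the weak topology of $\cV$. Call a map $c\colon\cV\to\cW$ \emph{homogeneous} if $c(tv)=tc(v)$ for all $t\ge0$.

\begin{definition}
Let $\cK$ be the Banach space of homogeneous maps $c\colon\cV\to\cW$ that are continuous on $\BB$, with norm $\sup_\BB\|c\|_3$. Set
\[
\cM=\{f\in l+\cK\mid f(v)\ne0\text{ for all }v\ne0\}.
\]
\end{definition}

The linear elements of $\cK$ are exactly the compact operators. Replacing the Sobolev norms by equivalent ones changes neither $\cK$ nor its topology.

Let $V_n\subset\cV$ and $W_n\subset\cW$ be spanned by the eigenvectors of $l^*l$ and $ll^*$ with eigenvalue at most $n$, where the adjoint is taken in $L^2$. Let $p_n$ denote the $L^2$-orthogonal projections onto these subspaces. They commute with $l$ and $Pin(2)$, respect the splitting into forms and spinors, and converge strongly to $1$ in every Sobolev space. Moreover $l$ is an isomorphism between their kernels, $\Hp\subset W_n$, and $\dim V_n=\dim W_n+1$. These subspaces serve only to compute homotopy groups.

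\begin{proposition}\label{prop:N}
The set $\cM$ is open in $l+\cK$ and has two components, indexed by the stable stem $\pi_1^s=\Z/2$. Let $\cN$ be the component corresponding to $\eta$. Then $\pi_1(\cN,f)\cong\Z/2$ for every $f\in\cN$. It is generated by $A_t\circ f$, where $A_t$ is a non-contractible loop in $SO(\Hp)$ based at $1$, extended by the identity on the $L^2$-orthogonal complement of $\Hp$.
\end{proposition}

\begin{proof}
For openness it suffices to show that each $f=l+c\in\cM$ is bounded away from zero on the unit sphere of $\cV$. Suppose that $\|v_i\|_4=1$ and $f(v_i)\to0$. After passing to a subsequence, $v_i\to v$ in $\BB$, so $lv_i\to-c(v)$. The elliptic estimate gives $v_i\to v$ in $\cV$. Then $\|v\|_4=1$ and $f(v)=0$, a contradiction.

Define projections of $\cK$ by $\Pi_nc=p_n\circ c\circ p_n$. If $v_n\to v$ in $\BB$, then $p_nv_n$ is bounded in $\cV$ and tends to $v$ in $L^2_3$. So $(\Pi_nc)(v_n)$ and $c(v_n)$ both tend to $c(v)$. As $\BB$ is compact, $\Pi_nc\to c$ in $\cK$, and Lemma~\ref{lem:limit} applies.

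The elements of $\cM_n=\cM\cap(l+\Pi_n\cK)$ are the maps $f_n\oplus l|_{\ker p_n}$ with $f_n\colon V_n\to W_n$ continuous, homogeneous, and non-zero away from $0$. Thus
\[
\cM_n\simeq\Map(S(V_n),S(W_n)),
\]
and the inclusions $\cM_n\subset\cM_{n+1}$ are iterated suspensions. This gives $\pi_0(\cM)=\pi_1^s$. By Lemma~\ref{lem:sphere}, for large $n$ the essential component of $\cM_n$ has fundamental group $\Z/2$, generated by $A_t\circ f$. The inclusions preserve this loop, so the same holds in the limit. Since $\cN$ is connected, it holds at every base point.
\end{proof}

\subsection{Hopf models}

We use the Hopf map in the homogeneous form
\[
\mu\colon\HH\to\Imag\HH,\qquad\mu(x)=xi\bar x/|x|,\qquad \mu(0)=0.
\]
It satisfies
\begin{equation}\label{eq:mu}
\mu(xe^{it})=\mu(x),\qquad\mu(xj)=-\mu(x),\qquad\mu(e^{it}x)=e^{it}\mu(x)e^{-it}.
\end{equation}

Let $\cZ$ be the space of bounded $\HH$-linear isomorphisms
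\[
\theta=(\xi,T)\colon\cV_\HH\to\HH\oplus\cW_\HH
\]
such that $T-D$ is compact, with the norm topology. A \emph{frame} of $\Hp$ will mean an orientation-preserving isometry $\varphi\colon\Imag\HH\to\Hp$. For a frame $\varphi$ and $\theta\in\cZ$, define the \emph{Hopf model}
\[
h_{\varphi,\theta}(a,\psi)=\bigl(l_\R a+\varphi(\mu(\xi\psi)),\ T\psi\bigr).
\]

\begin{lemma}\label{lem:Z}
The space $\cZ$ is non-empty, connected and simply connected. Each $h_{\varphi,\theta}$ is $Pin(2)$-equivariant and lies in $\cN$.
\end{lemma}

\begin{proof}
In the coordinates $(\xi,T-D)$, the space $\cZ$ is open in the Banach space of compact $\HH$-linear operators. As above, Lemma~\ref{lem:limit} applies to the projections $(\xi,K)\mapsto(\xi p_n,p_nKp_n)$. The $n$-th stage $\cZ_n$ is the space of $\HH$-linear isomorphisms
\[
V_n\cap\cV_\HH\to\HH\oplus(W_n\cap\cW_\HH).
\]
Both sides have the same dimension $r$, because $D$ has quaternionic index $1$. Hence $\cZ_n\cong GL_r(\HH)\simeq Sp(r)$, which is connected and simply connected.

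Equivariance follows from \eqref{eq:mu}. If $h_{\varphi,\theta}(a,\psi)=0$, then $l_\R a$, $\xi\psi$ and $T\psi$ all vanish, so $(a,\psi)=0$. Thus $h_{\varphi,\theta}\in\cM$. For $\theta\in\cZ_n$, its restriction $V_n\to W_n$ is $\mu\oplus\mathrm{id}$ up to linear isomorphisms, so it lies in $\cN$. The general case follows since $\cZ$ is connected.
\end{proof}

\subsection{The Seiberg--Witten map}

In Coulomb gauge the Seiberg--Witten equations read $lu+Q(u)=0$, where
\[
Q(a,\psi)=\bigl((-q(\psi),0),\ (a\cdot\psi)i\bigr)
\]
and $q(\psi)\in\Lambda^+$ is the usual quadratic term. The map $Q$ is quadratic, is $Pin(2)$-equivariant, and vanishes on $\cV_\R$. We need the standard a priori bound \cite{Fu}, \cite[Section 3]{BF}:
\begin{equation}\label{eq:bound}
\rho=\sup\{\|u\|_3\mid lu+Q(u)=0\}\ \text{ is finite and locally bounded in the metric.}
\end{equation}
Indeed, the Weitzenb\"ock formula bounds $|\psi|$ in terms of the scalar curvature. Since $l_\R$ is injective, elliptic bootstrapping then bounds $u$, with constants that are locally uniform in the metric.

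For $R>\rho$ put
\[
F_R(v)=lv+R\,\frac{Q(v)}{\|v\|_3},\qquad F_R(0)=0 .
\]
Multiplication is continuous on $L^2_3$, so $\|Q(v)\|_3\le C\|v\|_3^2$ and $F_R\in l+\cK$. If $F_R(v)=0$ and $v\ne0$, then $u=Rv/\|v\|_3$ solves the equations and has $\|u\|_3=R>\rho$, which is impossible. Hence $F_R\in\cM$.

\begin{proposition}\label{prop:sw}
The map $F_R$ lies in $\cN$.
\end{proposition}

\begin{proof}
For large $n$, a segment in $\cM$ joins $F_R$ to $f=l+\Pi_n(F_R-l)$. Let $h=h_{\varphi,\theta}$ with $\theta\in\cZ_n$. Regard $f$ and $h$ as maps $V_n\to W_n$. Both are $Pin(2)$-equivariant and equal $l$ on $V_n\cap\cV_\R$. By Lemma~\ref{lem:Z} it suffices to show that $[f]=[h]$ in $\pi_1^s$.

Interpolate with a radial cut-off function to obtain an equivariant map $G\colon V_n\to W_n$ equal to $f$ for $|v|\le1$ and to $h$ for $|v|\ge2$. Its zeros other than the origin form a compact subset of
\[
O=\{v\in V_n\mid 1<|v|<2\}\setminus\cV_\R .
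\]
The group $Pin(2)$ acts freely on $O$. So $G|_O$ is a section of a vector bundle over the manifold $O/Pin(2)$, and the rank of this bundle equals the dimension of its base. After a compactly supported perturbation, this section is smooth near its zeros and transverse to the zero section. Then $G^{-1}(0)$ consists of the origin and finitely many free orbits. Each orbit is a pair of framed circles $C_k\sqcup C_kj$.

The Pontryagin--Thom construction gives
\[
[h]=[f]+\sum_k\bigl([C_k]+[C_kj]\bigr)\in\pi_1^s .
\]
The element $j$ acts by linear automorphisms of $V_n$ and $W_n$ commuting with $G$, so $[C_kj]=\pm[C_k]$. As $\pi_1^s=\Z/2$, the sum vanishes.
\end{proof}

\section{Construction of a spin structure from paths}\label{sec:construction}

Fix a spin family over $B$. A subscript $b$ denotes the objects of Section~\ref{sec:space} for the fiber $\X_b$.

\subsection{Dependence on the point of the base}

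\begin{lemma}\label{lem:bundle}
The unions $\cN_B=\coprod_b\cN_b$ and $\cZ_B=\coprod_b\cZ_b$ are naturally fiber bundles over $B$. The map $h_{\varphi,\theta}\in\cN_B$ depends continuously on $(b,\varphi,\theta)$, and $F_{R,b}\in\cN_B$ depends continuously on $(b,R)$.
\end{lemma}

\begin{proof}
Trivialize $\tilde\cE$ over a neighborhood $U$ of $b_0$. Identify the bundles of forms and spinors of the metric $g_b$ with those of $g_{b_0}$ in the usual way, by the positive square root of $g_{b_0}^{-1}g_b$ \cite{BG}. Then $\cV$, $\cW$ and $\cK$ do not depend on $b\in U$, the operator $l_b$ is norm-continuous in $b$, and $\Hp_b\subset\cW$ varies continuously. We topologize $\cM_b$ and $\cZ_b$, as $b$ varies, by the coordinates $f-l_b$ and $(\xi,T-D_b)$.

Since $\BB$ is compact, a map $y\mapsto c_y$ from any space to $\cK$ is continuous if and only if $(y,v)\mapsto c_y(v)$ is continuous for $v\in\BB$. This gives the asserted continuity of $h$ and $F$. It also shows that the topologies do not depend on the trivialization. Indeed, a change of trivialization acts on $\cV$ and $\cW$ by operators $\sigma_b$ and $\tau_b$ that come from a continuous family of smooth bundle automorphisms covering diffeomorphisms. These operators and their inverses are strongly continuous in $b$ and locally bounded on each Sobolev space. Hence $(b,c,v)\mapsto\tau_b\,c(\sigma_b^{-1}v)$ is continuous on $U\times\cK\times\BB$. The same applies to $\xi$.

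It remains to prove local triviality. Let $P\colon\cW\to\cV$ invert $l_{b_0}$ on $\ker p_0$ and vanish on $W_0$, where $p_0$ and $W_0$ are taken at $b_0$. The operator
\[
u_b=1+(l_b-l_{b_0})P
\]
respects the splitting, is $\HH$-linear on spinors, and is invertible for $b$ near $b_0$. The difference $u_bl_{b_0}-l_b=(l_{b_0}-l_b)p_0$ has finite rank and is norm-continuous in $b$. So $f\mapsto u_b\circ f$ and $(\xi,T)\mapsto(\xi,u_bT)$ trivialize $\coprod\cM_b$ and $\coprod\cZ_b$ near $b_0$. By \eqref{eq:bound}, $b\mapsto F_{R,b}$ is a continuous local section for large $R$. So, after shrinking $U$, the first trivialization carries $\cN_{b_0}$ to $\cN_b$.
\end{proof}

Let $\cP$ be the fiberwise fundamental groupoid of $\cN_B$. Its points are the homotopy classes, with fixed endpoints, of paths in a fiber $\cN_b$. These fibers are connected and locally contractible, with fundamental group $\Z/2$. So, by Lemma~\ref{lem:bundle}, the endpoint map
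\[
\cP\to\cN_B\times_B\cN_B
\]
is a double covering.

\subsection{The spin structure}

\begin{definition}\label{def:t}
For a frame $\varphi$ of $\Hp_b$, let $Y_\varphi$ be the space of triples $(R,\theta,\gamma)$, where $R>\rho_b$, $\theta\in\cZ_b$, and $\gamma\in\cP$ is a class of paths from $F_{R,b}$ to $h_{\varphi,\theta}$. Set
\[
\ft=\coprod_{\varphi\in\Fr(\Hp(\X))}\pi_0(Y_\varphi).
\]
\end{definition}

The space $Y_\varphi$ is a double cover of $(\rho_b,\infty)\times\cZ_b$, which is simply connected by Lemma~\ref{lem:Z}. So $Y_\varphi$ has two components, and each contains exactly one triple with prescribed $R$ and $\theta$.

To topologize $\ft$, take an open set $U\subset B$, a constant $R>\sup_U\rho_b$, and a section $\theta_b$ of $\cZ_B$ over $U$. Such data exist near every point, by \eqref{eq:bound} and Lemma~\ref{lem:bundle}. They identify $\ft|_U$ with the pullback of $\cP$ under
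\begin{equation}\label{eq:chart}
\Fr(\Hp(\X))|_U\to\cN_B\times_B\cN_B,\qquad(b,\varphi)\mapsto(F_{R,b},h_{\varphi,\theta_b}).
\end{equation}
The fibers of $\cZ_B$ are connected open subsets of Banach spaces, so any two choices of $(R,\theta)$ are locally joined by a homotopy of such choices. By homotopy lifting they define the same topology. Thus $\ft$ is a double cover of $\Fr(\Hp(\X))$.

\begin{proposition}\label{prop:spin}
The double cover $\ft$ is a spin structure on $\Hp(\X)$.
\end{proposition}

\begin{proof}
Fix $b$, $R$, $\theta$ and $\varphi$, and let $A_t$ be a non-contractible loop in $SO(\Hp_b)$ based at $1$. Then
\[
h_{A_t\varphi,\theta}=A_t\circ h_{\varphi,\theta},
\]
and this loop generates $\pi_1(\cN_b)$ by Proposition~\ref{prop:N}. So the loop of frames $A_t\varphi$ does not lift to a loop in $\ft$, and $\ft_b$ is connected.
\end{proof}

\subsection{The automorphism $-1$}

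An isometry of fibers with a lift to the spin structures transports $\cV$, $\cW$, $l$, $Q$ and the norms. It therefore transports the triples $(R,\theta,\gamma)$. In particular the automorphism $-1$ of $\tilde\cE$ acts on $\ft$.

\begin{proposition}\label{prop:sign}
The automorphism $-1$ of $\tilde\cE$ acts on $\ft$ as the deck transformation.
\end{proposition}

\begin{proof}
Work over one point $b$. Let $r_t$ be the action of $e^{it}\in U(1)$ on $\cV$ and $\cW$, and let $\kappa_t(f)=r_t\circ f\circ r_t^{-1}$. This is a continuous circle action on $\cN_b$. The automorphism $-1$ acts trivially on forms and by $-1$ on spinors, so it acts on $\cV$ and $\cW$ as $r_\pi$. It thus fixes each frame $\varphi$ and sends
\[
(R,(\xi,T),\gamma)\quad\text{to}\quad(R,(-\xi,T),\kappa_\pi\gamma).
\]
Both endpoints of $\gamma$ are $U(1)$-equivariant maps, so they are fixed by every $\kappa_t$. Hence $\kappa_t\gamma$ is a homotopy with fixed endpoints, and $\kappa_\pi\gamma=\gamma$ in $\cP$.

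Now multiply on the \emph{left}. For $0\le t\le\pi$ put
\[
\theta_t=(e^{it}\xi,T),\qquad\varphi_t(y)=\varphi(e^{-it}ye^{it}).
\]
Left multiplication is linear for the right $\HH$-module structure, so $\theta_t\in\cZ_b$. By \eqref{eq:mu}, the map $h_{\varphi_t,\theta_t}$ does not depend on $t$. Therefore $(R,\theta_t,\gamma)\in Y_{\varphi_t}$ defines a path in $\ft_b$ from the given point to its image under $-1$. This path covers the loop $\varphi_t$, which is one full rotation about an axis. By Proposition~\ref{prop:spin}, its endpoints are the two different points over $\varphi$.
\end{proof}

\section{Proof of the main theorems}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:H}]
Part (1) is Definition~\ref{def:t} together with Proposition~\ref{prop:spin}. A morphism of spin families is an isometry of spin manifolds on each fiber, so it transports triples, compatibly with identities and composition. The induced map on $\ft$ is continuous, because local data $(U,R,\theta)$ as in \eqref{eq:chart} pull back to such data. This proves (2). Part (3) follows from (2) and Proposition~\ref{prop:sign}.
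\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:sum} and \ref{thm:intro}]
Consider all local trivializations of $\cE$. Each gives a lift $\tilde\cE$ over an open set $U$. The lift gives a spin structure $\fu$ on $T_B\X|_U$ and, by Theorem~\ref{thm:H}, a spin structure $\ft$ on $\Hp(\X)|_U$. Extending the structure group along $Spin(4)\times Spin(3)\to Spin(7)$, we obtain a spin structure $\fu\oplus\pi^*\ft$ on $T_B\X\oplus\pi^*\Hp(\X)$ over $\pi^{-1}(U)$.

Since \eqref{eq:ext} is a double covering, two lifts are locally isomorphic, by an isomorphism that is unique up to a locally constant sign. By Theorem~\ref{thm:H}(3), changing this sign changes the induced map of $(\fu,\ft)$ by $(-1,-1)$. This element maps to $1\in Spin(7)$. So the induced isomorphism of the sums $\fu\oplus\pi^*\ft$ does not depend on the sign, and it is defined on the whole overlap. For the same reason these isomorphisms satisfy the cocycle condition. The local spin structures therefore glue.

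No choice was made, since all local trivializations were used. Local trivializations pull back under morphisms of families, so functoriality follows from Theorem~\ref{thm:H}(2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alpha}]
Choose a sufficiently fine open cover $\{U_i\}$ of $B$, lifts $\tilde\cE_i$ over $U_i$, and isomorphisms of lifts $\Phi_{ji}\colon\tilde\cE_i\to\tilde\cE_j$ over $U_i\cap U_j$. The signs $\Phi_{ik}\Phi_{kj}\Phi_{ji}=\pm1$ form a \v{C}ech cocycle representing $\alpha(\X,\fs)$. Theorem~\ref{thm:H} turns these data into local spin structures on $\Hp(\X)$ and isomorphisms between them, with the same cocycle. So this cocycle also represents $w_2(\Hp(\X))$.
\end{proof}

\begin{remark}
The local lifts of $\cE$ form an $O(1)$-gerbe on $B$, and so do the local spin structures on $\Hp(\X)$. Parts (1) and (2) of Theorem~\ref{thm:H} say that $\tilde\cE\mapsto\ft$ is a morphism from the first gerbe to the second. Part (3) says that it is the identity on the automorphism groups $\{\pm1\}$. It is therefore an isomorphism of gerbes, which is the reformulation of the theorem given in \cite{A1}.
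\end{remark}

\end{document}
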